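\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\noindent\underline{#1}\ }
\newcommand{\cqfd}{\hfill\rule{2mm}{2mm}\par\medskip}

\title{Bose condensates in interaction with a thermal cloud in three dimensions -- stability of superflow and the critical velocity.}
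\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\noindent\bf Abstract.}\hspace{0.1in}
The Zaremba-Nikuni-Griffin system couples a Gross-Pitaevskii equation for a Bose condensate to a quantum Boltzmann equation for the thermal atoms. It is studied here on the three-dimensional torus, with local Hartree-Fock forces, both collision operators, and the energy conserving resonance condition. The only modification is an arbitrarily small cut-off at zero relative velocity in the collisions that involve the condensate. A vortex-free equilibrium is proved to be non-linearly exponentially stable when the constrained second variation of the free energy is positive, and non-linearly unstable when it takes a negative value. For uniform states this holds for all values of the parameters, and gives a sharp Landau criterion at positive temperature. For non-uniform states it holds in the collisional regime under a non-resonance condition, and gives persistent currents past an obstacle.

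\section{Preliminaries and main results.}
\subsection{Physical background.}
Below the transition temperature a dilute Bose gas consists of a condensate and a cloud of thermally excited atoms. The two components exchange particles by collisions, and yet they can flow through each other without friction. According to Landau \cite{La}, such a superflow survives up to a critical velocity. A kinetic theory of the condensed gas should therefore explain three facts. Disturbances are damped in both components, slow superflow is not damped, and fast superflow breaks down. This paper proves them for the standard two-component model, that of Zaremba, Nikuni and Griffin (\cite[(23), (27)-(29)]{ZNG}, see also \cite{KD}, \cite{GNZ}).

Let $f(t,x,p)$ be the distribution function of the cloud, $\rho_f=\int f\,dp$ its density, and $\psi=\sqrt n\,e^{i\Theta}$ the wave function of the condensate, with velocity $v=\nabla\Theta$. The atomic mass and $\hbar$ are set equal to one, and factors $(2\pi)^3$ are absorbed in $n$ and in the interaction strength $g>0$. In an external potential $V$, the energies of a thermal atom and of a condensate atom are
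\begin{equation}\label{energies}
\varepsilon=\tfrac12|p|^2+U,\quad U=V+2g(n+\rho_f),\qquad
\varepsilon_c=-\frac{\Delta\sqrt n}{2\sqrt n}+\tfrac12|v|^2+V+gn+2g\rho_f .
\end{equation}
The equations are
\begin{align}
&\partial_tf+p\cdot\nabla_xf-\nabla U\cdot\nabla_pf=\cC:=\sigma\big(C_{22}+nC_{12}\big),\label{kin}\\
&i\partial_t\psi=\Big(-\tfrac12\Delta+V+gn+2g\rho_f-\frac{i\sigma}2\int C_{12}\,dp\Big)\psi .\label{GP}
\end{align}
With $f_i=f(p_i)$ and $\varepsilon_i=\varepsilon(p_i)$, the collision terms are
\begin{align}
C_{22}(p_1)=\int&\delta(p_1+p_2-p_3-p_4)\,\delta(\varepsilon_1+\varepsilon_2-\varepsilon_3-\varepsilon_4)\nonumber\\
&\big(f_3f_4(1+f_1+f_2)-f_1f_2(1+f_3+f_4)\big)\,dp_2dp_3dp_4,\label{C22}\\
C_{12}(p)=\int&B(p_2-p_3)\,\delta(v+p_1-p_2-p_3)\,\delta(\varepsilon_c+\varepsilon_1-\varepsilon_2-\varepsilon_3)\nonumber\\
&\big[\delta(p-p_1)-\delta(p-p_2)-\delta(p-p_3)\big]\big(f_2f_3-f_1(1+f_2+f_3)\big)\,dp_1dp_2dp_3.\label{C12}
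\end{align}
In \cite{ZNG}, $B=1$ and $\sigma$ is a multiple of $g^2$. Here $\sigma>0$ is arbitrary.

\subsection{The model and its equilibria.}
Let $x\in\T=(\R/\ell\Z)^3$, $p\in\R^3$ and $V\in C^\infty(\T)$. The functions $f$, $n$ and $v$ are periodic in $x$. The mean of $v$, which is constant in time, is arbitrary. This includes periodic wave functions and their Galilean transforms.

The kernel $B$ is taken smooth and radial, with $0\le B\le1$, $B=0$ near the origin, and $B=1$ outside a ball, which may be arbitrarily small. To see the reason, set $q_i=p_i-v$. The collisions in (\ref{C12}) are those with
\begin{equation}\label{res}
q_1=q_2+q_3,\quad q_2\cdot q_3=w,\qquad w:=U-\varepsilon_c+\tfrac12|v|^2=gn+\frac{\Delta\sqrt n}{2\sqrt n}.
\end{equation}
For $B=1$ the collision frequency contains the term $(|p-v|^2-4w)_+^{1/2}$, which is singular on a sphere moving with $(t,x)$. The cut-off removes this singularity. It changes neither the equilibria nor the conservation laws. We write $\cC=\cC(f,\xi)$ with $\xi=(n,v,w)$.

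Let $\cB=\{b\in\R^3;\ b\cdot\nabla V\equiv0\}$. The conserved quantities are
\begin{align*}
&N=\int(n+\rho_f)\,dx,\qquad b\cdot P=b\cdot\Big(\int nv\,dx+\iint pf\,dxdp\Big),\quad b\in\cB,\\
&E=\iint\tfrac12|p|^2f\,dxdp+\int\Big(\tfrac12|\nabla\psi|^2+V(n+\rho_f)+\tfrac g2n^2+2gn\rho_f+g\rho_f^2\Big)dx .
\end{align*}
An {\it equilibrium} is a smooth state $(f_*,\psi_*)$ such that, for constants $\beta>0$ and $\mu$,
\begin{equation}\label{equil}
f_*=\frac1{e^{\beta\varepsilon_*}-1},\quad\varepsilon_*:=\tfrac12|p|^2+U_*-\mu,\qquad\varepsilon_c=\mu,\qquad\nabla\cdot(n_*v_*)=0,
\end{equation}
with $n_*>0$ and $U_*>\mu$. Then $w_*>0$, and $(f_*,e^{-i\mu t}\psi_*)$ solves (\ref{kin})-(\ref{GP}). The cloud is at rest, whereas the condensate may flow.

Perturbations are written $y=(h,z)$, $z=(r,\theta)$, with
\[
f=f_*+h,\qquad n=n_*+r,\qquad v=v_*+\nabla\theta .
\]
The function $\theta$ is periodic with mean zero, and equations for $\theta$ are understood modulo constants. Set
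\[
M=f_*(1+f_*),\qquad\chi=\beta\int M\,dp,\qquad\cQ r=-\frac1{4n_*}\nabla\cdot\Big(n_*\nabla\frac r{n_*}\Big).
\]
The equilibrium is a critical point of the free energy $E-\mu N-\beta^{-1}\iint\big((1+f)\log(1+f)-f\log f\big)$, whose second variation is
\begin{equation}\label{form}
\cE(y)=\iint\frac{h^2}{\beta M}\,dxdp+\int\Big(r\cQ r+n_*|\nabla\theta|^2+2r\,v_*\cdot\nabla\theta+g(r^2+4r\rho_h+2\rho_h^2)\Big)dx .
\end{equation}
Denote by $\cI(y)\in\R^2\times\cB$ the vector formed by $N$, $E-\mu N$ and the projection of $P$ on $\cB$, and by $\cI'$ its differential at $y=0$. With $\omega=e^{\beta|p|^2/4}$, let $\cH^j$ be the Hilbert space with norm given by
\[
\|y\|_j^2=|h|_j^2+\|z\|^2_{H^{j+1}(\T)},\qquad|h|_j^2=\sum_{|\alpha|\le j}\iint\omega^2|\partial^\alpha_{x,p}h|^2\,dxdp .
\]

Write $\cC=\cG(f)-\nu_ff$, where $\cG(f)$ collects the terms without the factor $f(p)$. All of them have a positive sign. The collision frequency $\nu=\nu_{f_*}=\cG(f_*)/f_*$ is proportional to $\sigma$. The term $f_3f_4$ in (\ref{C22}) shows that $\nu\ge c\jb p$, where $c>0$ and $\jb p=(1+|p|^2)^{1/2}$. Fix an integer $s\ge20$. Two hypotheses will be used.
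\begin{itemize}
\item[(H1)] $\inf\nu>s\,\sup|\nabla^2U_*|^{1/2}$.
\item[(H2)] If $b\in\R^3$ and $\varphi=b\cdot\nabla V$ solves $\cQ\varphi=g\varphi$, then $\varphi=0$.
\end{itemize}
Both are automatic for uniform states. For any given equilibrium, (H1) holds when $\sigma$ is large, which is the collisional regime. Hypothesis (H2) holds when $g$ is not an eigenvalue of the elliptic operator $\cQ$. By unique continuation it also holds when $V$ is constant on some open set.

\subsection{The main results.}
The first result says that thermodynamic stability decides dynamical stability.

\begin{theorem}\label{main}
Let $(f_*,\psi_*)$ be an equilibrium satisfying (H1) and (H2).

(i) Assume that $\cE(y)>0$ for all $y\in\cH^0\setminus\{0\}$ with $\cI'y=0$. There are $\delta,\gamma,C>0$ such that any initial datum with $\|y_0\|_s\le\delta$ and $f_*+h_0\ge0$ gives a global solution of (\ref{kin})-(\ref{GP}), with $f\ge0$, $n>0$ and
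\begin{equation}\label{decay}
\|y(t)\|_s\le C\|y_0\|_s,\qquad\|y(t)-y_\infty\|_{s-1}\le Ce^{-\gamma t}\|y_0\|_s,\qquad t\ge0.
\end{equation}
Here $y_\infty$ is a steady state with $\cI(y_\infty)=\cI(y_0)$, and for some constants $\beta'$, $\mu'$ and $v_n\in\cB$,
\begin{equation}\label{finf}
f_\infty=\Big(\exp\beta'\big(\tfrac12|p|^2-v_n\cdot p+U_\infty-\mu'\big)-1\Big)^{-1}.
\end{equation}

(ii) Assume that $\cE(y)<0$ for some $y\in\cH^0$ with $\cI'y=0$. There are $c,C>0$ and a smooth $y_1$ such that, for all small $\delta>0$, the solution with $y(0)=\delta y_1$ exists, with $f\ge0$ and $n>0$, up to a time $t_\delta\le C|\log\delta|$ at which $\|y(t_\delta)\|_0\ge c$.
\end{theorem}

The solutions are classical. On bounded time intervals they belong to the space $Y^s$ of Section 3, and they are unique among the solutions in $Y^s$ that stay small in $\cH^s$.

Case (i) contains every equilibrium with $v_*=0$ and $2g\chi<1$ on $\T$. Indeed, the Cauchy-Schwarz inequality gives $\cE(y)\ge\int\big(g(r+2\rho_h)^2+(\chi^{-1}-2g)\rho_h^2\big)dx$, and $\cE$ is positive definite on $\{r=0\}$. Such states need not be close to uniform ones. Any smooth $n_*>0$ with $w_*>0$ occurs for large $\beta$, on setting $U_*=\mu+w_*$ and defining $V$ by (\ref{energies}).

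For $V=0$ the uniform equilibria are, in the frame of the cloud,
\begin{equation}\label{unif}
\psi_*=\sqrt n\,e^{iv\cdot x},\qquad\varepsilon_*=\tfrac12|p|^2+gn-\tfrac12|v|^2,\qquad|v|^2<2gn,
\end{equation}
with constant $n$ and $v$. Define the real numbers
\[
c_T^2=gn\,\frac{1-2g\chi}{1+2g\chi},\qquad
\chi_0=\min_{b\in\R^3,\,c\in\R}\ \beta\int M\big(1-b\cdot(p-v)-c\varepsilon_*\big)^2dp\in(0,\chi].
\]

\begin{theorem}\label{landau}
Let $g,\sigma,\ell,\beta,n>0$ be arbitrary. The state (\ref{unif}) is stable in the sense of Theorem \ref{main} (i) if
\begin{equation}\label{crit}
g\chi_0<1\qquad\text{and}\qquad(k\cdot v)^2<c_T^2|k|^2+\tfrac14|k|^4\quad\text{for all }k\in\tfrac{2\pi}\ell\Z^3\setminus\{0\}.
\end{equation}
It is unstable in the sense of Theorem \ref{main} (ii) if one of these inequalities is strictly reversed.

In particular, assume that $2g\chi<1$ at $v=0$. Then the equation $|v|^2=c_T^2$ has a unique root $|v|=v_{cr}$, and $0<v_{cr}<\sqrt{gn}$. The superflow is stable on every torus if $|v|\le v_{cr}$, and unstable on all large tori if $|v|>v_{cr}$.
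\end{theorem}

The second condition in (\ref{crit}) is Landau's criterion for a Bogoliubov spectrum with the temperature dependent speed $c_T$. It does not depend on $\sigma$ or $B$. When $\beta\to\infty$, $v_{cr}$ tends to the zero temperature speed of sound $\sqrt{gn}$. The instability is caused by the cloud, since for the Gross-Pitaevskii equation alone all velocities are equivalent.

In the presence of an obstacle, momentum is not conserved. The cloud is then stopped, but the condensate is not.

\begin{corollary}\label{obst}
Fix $\ell$ and a state (\ref{unif}) with $0<|v|\le v_{cr}$. Let $V\not\equiv0$ be smooth, supported in a ball of diameter less than $\ell$, and small enough in $H^4$. There is an equilibrium close to (\ref{unif}), with the same mean velocity, to which Theorem \ref{main} (i) applies. All solutions starting near it converge exponentially to states with $v_n=0$ and $\int n_\infty v_\infty\,dx\neq0$.
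\end{corollary}

The starting point of this work is the paper \cite{AN} by Arkeryd and Nouri. They treat a reduced version of (\ref{kin})-(\ref{GP}) in one space dimension, with cylindrical symmetry and a small collision parameter. There $C_{22}$, the force and the small momenta are removed, and the resonance condition is frozen at equilibrium, so that the total energy is not conserved. They prove global existence and exponential relaxation of the excitations. The energy of the condensate is shown to have a limit, which is not identified, and higher dimensions are left open. Theorem \ref{main} concerns the unreduced system, for which the condensate also relaxes.

Space-homogeneous models with a condensate are studied in \cite{AGT}, \cite{AN1}, \cite{CE}, \cite{ST1}, a linear kinetic equation coupled to a Schr\"odinger equation in \cite{ST2}, and the space-dependent quantum Boltzmann equation without condensate in \cite{OW}. Two-fluid models are formally derived in \cite{Al}. In physics, the link between the critical velocity and thermodynamic stability has been put forward for two-fluid hydrodynamics in \cite{AM}, \cite{GSM}. A subsonic critical velocity at positive temperature is found in \cite{NG}, by a linear analysis in a random phase approximation. The non-linear statements above appear to be new. The case $B=1$, the borderline case between (i) and (ii), and non-uniform states violating (H1) or (H2) are not settled here.

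The system has two apparent losses of derivatives. The first one is that, by (\ref{res}), the collision term depends on $\Delta\sqrt n$, so that (\ref{GP}) is fully non-linear. This dependence has a good sign, and makes (\ref{GP}) parabolic near equilibrium. It is the kinetic counterpart of Pitaevskii's phenomenological damping \cite{Pi}.

The second one is the force $\nabla\rho_f\cdot\nabla_pf$, which is that of the Vlasov-Benney equation. That equation is in general ill-posed in Sobolev spaces \cite{BN}. Han-Kwan and Rousset \cite{HR} solved it locally in time under a Penrose condition, by showing that $\rho_f$ is smoother than $f$. Here a gain of half a derivative is proved, uniformly in time, with the commutator method used for averaging lemmas in \cite{JLT}, \cite{AL}. Centring the multiplier far out in the incoming region allows it to be combined with the Penrose condition. The gain compensates the loss, and also makes the linearized semigroup quasi-compact. Its spectrum is then located from the dissipation of $\cE$, using macroscopic equations as in \cite{Gu}. The passage to non-linear instability relies, as in \cite{GS}, on controlling a strong norm by a weak one.

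Section 2 deals with the collision operators and the linearized system. Section 3 contains the smoothing estimate and the resulting linear theory. The theorems are proved in Section 4.

\section{Properties of the model and of the collision operators.}
In the variables $(n,\Theta)$, equation (\ref{GP}) reads
\begin{equation}\label{mad}
\partial_tn+\nabla\cdot(nv)=-\int\cC\,dp,\qquad\partial_t\Theta=-\varepsilon_c .
\end{equation}

\begin{lemma}\label{cons}
$\cI$ is constant along classical solutions with Gaussian decay in $p$.
\end{lemma}
\pf{Proof.} The claim for $N$ is clear. The Dirac measures in (\ref{C22})-(\ref{C12}) give $\int(p-v)\cC\,dp=0$ and $\int(\varepsilon-\varepsilon_c)\cC\,dp=0$. The variational derivatives of $E$ with respect to $f,n,\Theta$ are $\varepsilon$, $\varepsilon_c$, $-\nabla\cdot(nv)$. Hence $\frac d{dt}E=\iint(\varepsilon-\varepsilon_c)\cC=0$. Finally
\[
\frac{dP}{dt}=-\int\big(\rho_f\nabla U+n\nabla\varepsilon_c+v\,\nabla\cdot(nv)\big)dx=-\int(n+\rho_f)\nabla V\,dx .
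\]
\cqfd

Let $|h|_{j,\pm}$ be defined as $|h|_j$, with $\omega^2\jb p^{\pm1}$ in place of $\omega^2$, and set $\|y\|_{j,+}=|h|_{j,+}+\|z\|_{H^{j+2}}$. Since $\nabla_p\cdot(p\jb p^{2i}\omega^2)\ge c\jb p^{2i+2}\omega^2$, an integration by parts gives $|\jb p^{i+1}u|_0\le C|\jb p^i\nabla_pu|_0$. Hence
\begin{equation}\label{hardy}
|\jb p^i\partial^\alpha h|_0\le C\sum_{|\alpha'|=j}|\partial^{\alpha'}h|_0,\qquad i+|\alpha|\le j .
\end{equation}
So the derivatives of order $j$ control $|h|_j$, the injection $\cH^j\subset\cH^{j-1}$ is compact, and
\begin{equation}\label{lower}
|h|_{j-1,+}\le\eta|h|_j+C_\eta|h|_0\quad\text{for any }\eta>0.
\end{equation}
Set $[u]=\sup_p\jb p^4\omega|u|$. By (\ref{hardy}) and Sobolev's inequality, $\sup_x[h]\le C|h|_8$. The space of functions of $p$ with $\omega u\in L^2(\R^3)$ is denoted by $L^2_\omega$.

From now on $\xi$ stays in a compact set on which $n,w>0$. Let $d\Sigma=\delta(q_2\cdot q_3-w)dq_2dq_3$, with $q_1=q_2+q_3$. A {\it monomial} is an expression
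\[
\mathsf C(p)=\int a\prod_{i\in I}u^i(p_i)\,d\Sigma^p
\]
of one of the following types.
\begin{itemize}
\item[(a)] $p=p_1$, $d\Sigma^p$ is the measure in (\ref{C22}), $a$ is constant, and $I\subset\{1,2,3,4\}$ contains $\{1,2\}$ or $\{3,4\}$.
\item[(b)] $p=p_1$, $d\Sigma^pdp=d\Sigma$, $a$ is a bounded continuous function of $\xi$ and the momenta, and $I\subset\{1,2,3\}$ contains $1$ or equals $\{2,3\}$.
\item[(c)] The same as (b), but with $p=p_2$, and $a$ bounded by a power of $\jb{p_3}$.
\end{itemize}
The collision term $\cC(f,\xi)$ is a sum of monomials.

\begin{lemma}\label{mono}
(i) A derivative of order $j$ in $(p,\xi)$ of a monomial of $\cC$ is a finite sum of monomials, whose factors carry at most $j$ derivatives in $p$ altogether. Derivatives in $\xi$ do not fall on the factor evaluated at $p$.

(ii) Fix $i\in I$, and assume that the other factors of a monomial satisfy $[u^{i'}]\le1$. If $p_i$ is the variable $p$, then $u^i\mapsto\mathsf C$ is the multiplication by a function bounded by $C\jb p$. Otherwise it is an operator on $L^2_\omega$ of norm at most $C$.

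(iii) In the latter case, let the other factors be derivatives of $f_*(x,\cdot)$. Then the operator is compact, and norm continuous in $(x,\xi)$.
\end{lemma}
\pf{Proof.} (i) It is enough to compute with smooth compactly supported factors. Type (a) commutes with translations. For type (b), with $S=|q_1|^2-4w$,
\[
q_{2,3}=\tfrac12(q_1\pm\sqrt S\,\varpi),\qquad d\Sigma^p=\tfrac14\sqrt S\,d\varpi,\qquad\varpi\in\mathbb S^2 .
\]
On the support of $B$, $S=|p_2-p_3|^2$ is bounded from below, so all derivatives of $\sqrt S$ of positive order are bounded. This is where the cut-off is used.

For type (c), $p_1=p+p_3-v$ and $d\Sigma^p=\delta(\Xi)dp_3$, where $\Xi=(p-v)\cdot(p_3-v)-w$. A first order derivative $\partial$ in $(p,v,w)$ satisfies
\[
\partial\,\delta(\Xi)=(\partial\Xi)\,|q_2|^{-2}q_2\cdot\nabla_{p_3}\delta(\Xi),\qquad|\partial\Xi|\le1+|q_2|+|q_3| .
\]
Integrate by parts in $p_3$, and repeat. The resulting coefficients are bounded by powers of $\jb{q_3}$ and $|q_2|^{-1}$, and $|q_2|^{-1}\le|q_3|/w$ when $\Xi=0$.

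(ii) Write $\omega_i=\omega(p_i)$. For type (a), $\omega_1\omega_2=\omega_3\omega_4$, and $p_2$ has density $C|p_1-p_2|$ under $d\Sigma^{p_1}$. For types (b) and (c), $\omega_1$ is comparable to $\omega_2\omega_3$, $|q_2|,|q_3|\le|q_1|$, and
\begin{equation}\label{marg}
\int d\Sigma^{p_1}\le C\jb{p_1},\qquad\int\jb{p_3}^{-4}d\Sigma^{p_1}\le\frac C{\jb{p_1}},\qquad\int\jb{p_3}^{-4}d\Sigma^{p_2}\le\frac C{\jb{p_2}}.
\end{equation}
For the second bound, note that $|q_3|^2$ has density at most $\pi/|q_1|$ under $d\Sigma^{p_1}$, and that $|q_1|^2\ge4w$. For the third one, $d\Sigma^{p_2}$ is $|q_2|^{-1}$ times the area on a plane at distance $w/|q_2|$ from $v$. The case $p_i=p$ follows, since the product of the other factors is at most $C\omega_2^{-1}$ for type (a) and $C\omega_3^{-1}$ for type (c).

In the other cases conjugate the operator by $\omega$. Up to symmetry, its kernel is bounded by a constant times
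\begin{align*}
&\jb{p_1}^{-4}\omega_2^{-1}|p_1-p_2|\,dp_1dp_2&&\text{for (a) with }i=2,\\
&\jb{p_4}^{-4}\omega_2^{-1}\,d\Sigma^{p_1}dp_1&&\text{for (a) with }i=3,\\
&\jb{p_3}^{-4}\,d\Sigma&&\text{for (b) with }i=2\text{ and (c) with }i=1,\\
&\jb{p_2}^{-4}\jb{p_3}^{-4}\,d\Sigma&&\text{for (c) with }i=3.
\end{align*}
The first kernel is Hilbert-Schmidt. For the other three, both marginals have densities bounded by $C\jb\cdot^{-1}$, and Schur's test applies. For the last two this is (\ref{marg}). For the second one, the energy constraint can be written $(p_1-p_4)\cdot(p_2-p_4)=0$ or $(p_3-p_2)\cdot(p_4-p_2)=0$. Integration over a plane in $p_2$ (resp. $p_4$) bounds the marginals by $C\int\jb{p_4}^{-4}|p_1-p_4|^{-1}dp_4$ and $C\int\omega_2^{-1}|p_3-p_2|^{-1}dp_2$.

(iii) The continuity in $x$ follows from (ii). By the decay of the marginals, a continuous truncation to $|p|,|p_i|\le R$ changes the last three operators by $O(R^{-1/2})$ in norm. So consider truncated operators. For type (a) with $i=3$ the kernel is at most $C|p_1-p_3|^{-1}$, which gives compactness.

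Type (b) is the adjoint of an operator of type (c). An operator $\mathsf C_\xi$ of type (c) integrates over a plane with normal $q=p-v$, and $|q|\ge c_R>0$ after truncation. The kernel of $\mathsf C_\xi\mathsf C_{\tilde\xi}^*$ at $(p,\tilde p)$ is $|q\times\tilde q|^{-1}$ times the integral of a continuous compactly supported function over the intersection line of two planes. Here $\tilde q=\tilde p-\tilde v$. There is no contribution from $q\times\tilde q=0$, because for fixed $p_i$ the point $\tilde q$ ranges over a plane or a sphere, in which a line has area zero. By Schur's test the part of the kernel where $|q\times\tilde q|\le\eta$ has norm at most $C_R\eta$. The remaining part is continuous in $(p,\tilde p,\xi,\tilde\xi)$. Hence $\mathsf C_\xi\mathsf C_{\tilde\xi}^*$ is compact and norm continuous in $(\xi,\tilde\xi)$. So $\mathsf C_\xi$ is compact, and $(\mathsf C_\xi-\mathsf C_{\tilde\xi})(\mathsf C_\xi-\mathsf C_{\tilde\xi})^*\to0$ when $\tilde\xi\to\xi$.\cqfd

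Next linearize the system. Let $\cT=p\cdot\nabla_x-\nabla U_*\cdot\nabla_p$, so that $\cT\varepsilon_*=\cT M=0$, and set
\begin{align*}
&U_y=2g(r+\rho_h),\qquad\Phi=\frac h{\beta M}+U_y,\\
&\Phi_c=\cQ r+gr+2g\rho_h+v_*\cdot\nabla\theta,\qquad J=n_*\nabla\theta+rv_* .
\end{align*}
Then $U=U_*+U_y$, whereas $\Phi_c$ and $J$ are the linearizations of $\varepsilon_c$ and $nv$. The symmetric bilinear form of $\cE$ is
\begin{equation}\label{polar}
\cE(y,\tilde y)=\iint\Phi\tilde h\,dxdp+\int(\Phi_c\tilde r+J\cdot\nabla\tilde\theta)\,dx,
\end{equation}
and the components of $\cI'y$ are
\begin{equation}\label{Iprime}
\int(r+\rho_h)\,dx,\qquad\iint\varepsilon_*h\,dxdp,\qquad b\cdot\Big(\int J\,dx+\iint ph\,dxdp\Big),\quad b\in\cB .
\end{equation}
For each $x$, define a symmetric operator $L\ge0$ by
\begin{align*}
\int\phi L\phi\,dp={}&\frac{\beta\sigma}4\int f_{*1}f_{*2}(1+f_{*3})(1+f_{*4})(\phi_1+\phi_2-\phi_3-\phi_4)^2d\Sigma^{p_1}dp_1\\
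&+\beta\sigma n_*\int Bf_{*1}(1+f_{*2})(1+f_{*3})(\phi_1-\phi_2-\phi_3)^2d\Sigma,
\end{align*}
with the measure of type (a) in the first integral and $\xi=\xi_*$ in the second. The first integral vanishes exactly on the span of $1,p,|p|^2$. The second one vanishes for $p-v_*$ and $\varepsilon_*$, but not for $1$. Hence
\begin{equation}\label{kerL}
\ker L={\rm span}\{p-v_*,\ \varepsilon_*\},\qquad\kappa(x):=\int L1\,dp>0 .
\end{equation}

\begin{lemma}\label{lin}
The linearized system $\partial_ty=\cA y$ is
\begin{equation}\label{A}
\partial_th=-\beta M\cT\Phi-L(\Phi-\Phi_c),\quad
\partial_tr=-\nabla\cdot J+\int L(\Phi-\Phi_c)\,dp,\quad\partial_t\theta=-\Phi_c .
\end{equation}
It satisfies
\begin{equation}\label{diss}
\cE(y,\cA y)=-\cD(y),\qquad\cD(y):=\iint(\Phi-\Phi_c)L(\Phi-\Phi_c)\,dxdp .
\end{equation}
\end{lemma}
\pf{Proof.} With $\Lambda=\log(1+1/f)$, the last factor in (\ref{C12}) equals $f_1(1+f_2)(1+f_3)(e^{\Lambda_1-\Lambda_2-\Lambda_3}-1)$. To first order $\Lambda=\beta(\varepsilon-\mu-\Phi)$, and on the collision set $\varepsilon_1-\varepsilon_2-\varepsilon_3=-\varepsilon_c=-\mu-\Phi_c$. So the exponent is $-\beta(\Phi_c+\Phi_1-\Phi_2-\Phi_3)$ to first order. The same computation applies to $C_{22}$, and the linearization of $\cC$ is $-L(\Phi-\Phi_c)$. Since $\nabla_pf_*=-\beta Mp$, this gives (\ref{A}). Inserting (\ref{A}) in (\ref{polar}) gives (\ref{diss}).\cqfd

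The full system can now be written
\begin{equation}\label{full}
\partial_ty=\cA y+(\nabla U_y\cdot\nabla_ph,0)+(G(y),H(y)),
\end{equation}
where
\[
G(y)=\cC+L(\Phi-\Phi_c),\qquad H(y)=-\Big(\nabla\cdot(r\nabla\theta)+\int G(y)\,dp,\ \ \varepsilon_c-\mu-\Phi_c\Big).
\]

\begin{lemma}\label{rest}
For any $\eta>0$ there is $\delta>0$ such that, if $\|y\|_s,\|\tilde y\|_s\le\delta$, then
\[
|G(y)-G(\tilde y)|_{j,-}+\|H(y)-H(\tilde y)\|_{H^j}\le\eta\|y-\tilde y\|_{j,+}
\]
for $j=s-1$, and also for $j=s$ when $\tilde y=0$.
\end{lemma}
\pf{Proof.} The quantities $\varsigma=\xi-\xi_*$ and $\varepsilon_c-2g\rho_f$ are smooth functions of $x$ and of $(r,\nabla r,\Delta r,\nabla\theta)$, which is $O(\delta)$ in $H^{s-1}$. Moser's product and composition inequalities handle their non-linear parts, as well as $\nabla\cdot(r\nabla\theta)$. It remains to estimate
\[
\mathcal R(h,\varsigma)=\cC(f_*+h,\xi_*+\varsigma)-\partial_f\cC(f_*,\xi_*)h-\partial_\xi\cC(f_*,\xi_*)\varsigma,\qquad|h|_s+\|\varsigma\|_{H^{s-1}}\le C\delta .
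\]
Integrate the differential $D\mathcal R(h,\varsigma)(\dot h,\dot\varsigma)$ along a segment if $j=s-1$, and along the path $(0,0)\to(0,\varsigma)\to(h,\varsigma)$ if $j=s$. Apply $\partial^\alpha$ with $|\alpha|\le j$, and use Lemma \ref{mono} (i). In each resulting term the perturbations $h,\varsigma,\dot h,\dot\varsigma$ carry at most $s$ derivatives altogether. The dotted factor, the factors $\varsigma$, and the factor evaluated at $p$ each carry at most $j$.

Consider a term with at least two perturbations. Put one of highest order in $L^2_x$. The others have order at most $s/2\le s-9$, so their norms in $L^\infty_x$, with $[\,\cdot\,]$ in $p$, are bounded by their norms of order $s-1$. By Lemma \ref{mono} (ii) and (\ref{hardy}), the norm $|\cdot|_{0,-}$ of the term is at most $C\delta\|y-\tilde y\|_{j,+}$.

The terms whose only perturbation is the dotted one come in differences $\mathsf C_\xi-\mathsf C_{\xi_*}$, the other factors being derivatives of $f_*$. If the dotted factor is $\dot h$ and is not evaluated at $p$, this difference is small in operator norm by Lemma \ref{mono} (iii). Otherwise the mean value theorem in $\xi$, with Lemma \ref{mono} (i)-(ii), gives a factor $C\delta$.\cqfd

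\section{Estimates for the linear problem.}
Time norms are taken on $[0,T]$. Constants do not depend on $T$ unless this is indicated. For functions of $(x,p)$ set
\[
\|u\|_X=\|\omega u\|_{H^{1/2}_xH^{-3/2}_p},\qquad\|u\|_{X'}=\|\omega u\|_{H^{-1/2}_xH^{3/2}_p}.
\]
Let $L^2_\pm$ be the space with norm $\|\,|u|_{0,\pm}\|_{L^2_t}$. For $s-2\le j\le s$, the norms for solutions and sources are
\begin{align*}
&\|y\|_{Y^j}=\sup_t\|y\|_j+\big\|\,\|y\|_{j,+}\big\|_{L^2_t}+\sum_{|\alpha|=j}\|\partial_x^\alpha h\|_{L^2_tX},\\
&\|(G,H)\|_{Z^j}=\sum_{|\alpha|\le j}\|\partial^\alpha G\|_{Z_\alpha}+\|H\|_{L^2_tH^j}.
\end{align*}
Here $Z_\alpha=L^2_-+L^2_tX'$ if $\partial^\alpha$ is a derivative of order $j$ in $x$ alone, and $Z_\alpha=L^2_-$ otherwise. Since $\|\rho_u\|_{H^{1/2}}\le C\|u\|_X$,
\begin{equation}\label{Uy}
\|U_y\|_{L^\infty_tH^j}+\|U_y\|_{L^2_tH^{j+1/2}}\le C\|y\|_{Y^j}.
\end{equation}

\begin{lemma}\label{force}
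For $\varphi=\varphi(x)$, $\phi=\phi(x,p)$, $W=W(t,x)$ and $|\alpha|\le j$,
\begin{align}
&\|\varphi\phi\|_{X'}\le C\|\varphi\|_{H^{-1/2}}\big(\|\omega\phi\|_{L^\infty_xH^2_p}+\|\omega\nabla_x\phi\|_{L^3_xH^2_p}\big),\label{prod}\\
&\|[\partial^\alpha,\nabla W\cdot\nabla_p]h\|_{Z_\alpha}\le C\|W\|_{L^2_tH^{j+1/2}}\sup_t|h|_j,\label{comm}\\
&\|(\nabla W\cdot\nabla_ph,0)\|_{Z^j}\le C\|W\|_{L^2_tH^{j+1/2}}\sup_t|h|_{j+1}.\label{forc}
\end{align}
\end{lemma}
\pf{Proof.} The map $u\mapsto\int u\,\omega\phi\,dp$ is bounded from $H^i_xH^{-2}_p$ to $H^i$ for $i=0,1$, because $H^1(\T)\subset L^6(\T)$. Interpolation and duality give (\ref{prod}). In the commutator, the terms with at most $j$ derivatives on $W$ are bounded in $|\cdot|_0$ by $C\|W\|_{H^j}|h|_j$. The only other term is $\nabla\partial_x^\alpha W\cdot\nabla_ph$ with $|\alpha|=j$, to which (\ref{prod}) and (\ref{hardy}) apply. This proves (\ref{comm}), and (\ref{forc}) follows.\cqfd

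The next lemma is the key estimate.

\begin{lemma}\label{smooth}
Let $0\le g'\le g$ and $\|F\|_{L^\infty_tH^3_x}\le C_0$, where $F=F(t,x)$. If $u\in L^2_tX$ solves
\begin{equation}\label{equ}
\partial_tu+p\cdot\nabla_xu+F\cdot\nabla_pu+2g'\beta Mp\cdot\nabla\rho_u=G_1+G_2,
\end{equation}
then $\|u\|_{L^2_tX}\le C\mathsf N$, with $C$ independent of $T$ and $g'$, and
\[
\mathsf N=\sup_t|u|_0+\|u\|_{L^2_+}+\|\nabla_p(\omega u)\|_{L^2_tH^{-1}_xL^2_p}+\|G_1\|_{L^2_-}+\|G_2\|_{L^2_tX'} .
\]
\end{lemma}
\pf{Proof.} In the first two steps $M$ is replaced by $M_0=M(x_0,\cdot)$, and $f_0=f_*(x_0,\cdot)$, for a fixed $x_0$. The constants are uniform in $x_0$. Let $(k,\zeta)$ be the Fourier variables of $(x,p)$, so that $p\cdot\nabla_x$ becomes $-k\cdot\nabla_\zeta$. Set $\tilde u=\omega u$ and $e_k=k/|k|$. For $R\ge1$ define the finite numbers
\[
\mathsf I^2=\int_0^T\sum_{k\ne0}\int\frac{|k|\,|\hat{\tilde u}|^2}{\jb{\zeta-Re_k}^3}\,d\zeta dt,\qquad
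\varrho^2=\int_0^T\sum_{k\neq0}|k|\,|\hat\rho_u|^2dt .
\]

{\it Step 1. The incoming part.} Let
\[
m(k,\zeta)=1+\frac{e_k\cdot(\zeta-Re_k)}{\jb{\zeta-Re_k}}\quad\text{for }k\ne0,\qquad m(0,\zeta)=0 .
\]
Then $0\le m\le2$, $|\nabla_\zeta m|\le C$, and
\begin{equation}\label{m}
k\cdot\nabla_\zeta m\ge\frac{|k|}{\jb{\zeta-Re_k}^3},\qquad m\le\frac{C\jb\zeta^2}{R^2},\qquad|m(k,\zeta)-m(k',\zeta)|\le C_R\frac{|k-k'|}{\jb{k'}} .
\end{equation}
The second bound is clear for $|\zeta|\ge R/2$. For $|\zeta|<R/2$, $e_k\cdot(\zeta-Re_k)\le-R/2$, and so $m\le\jb\zeta^2\jb{\zeta-Re_k}^{-2}$. The function $\tilde u$ solves
\[
\partial_t\tilde u+p\cdot\nabla_x\tilde u+F\cdot\nabla_p\tilde u=-2g'\beta\omega M_0p\cdot\nabla\rho_u+\big(\omega G_1+\tfrac\beta2F\cdot p\,\tilde u\big)+\omega G_2 .
\]
Compute $\frac d{dt}(m\tilde u,\tilde u)_{L^2}$, with $m$ acting as a Fourier multiplier, and integrate in time. This and the later energy identities are justified by mollification and Friedrichs' lemma, the vector field $(p,F)$ being Lipschitz. The free transport gives a term bounded from below by a constant times $\mathsf I^2$. The other terms are estimated as follows.
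\begin{itemize}
\item The terms at $t=0$ and $t=T$ are at most $C\mathsf N^2$.
\item The force is skew-adjoint, and contributes $(\tilde u,[m,F]\cdot\nabla_p\tilde u)$. By the last bound in (\ref{m}) and $\sum|k||\hat F(k)|\le C\|F\|_{H^3}$, this gives at most $C_R\mathsf N^2$.
\item Multiplication by $m$ is bounded on $H^{1/2}_\zeta$, so the operator $m$ is bounded on $L^2(\jb p\,dxdp)$. Hence the bracket containing $G_1$ gives at most $C\mathsf N^2$.
\item The term $G_2$ gives at most $C_R\mathsf I\,\mathsf N$.
\item The function $\omega M_0p$ is in the Schwartz class, and $m\jb{\zeta-Re_k}^{3/2}\le CR^{-1/2}\jb\zeta^{7/2}$. So the term with $\nabla\rho_u$ gives at most $CR^{-1/2}\mathsf I\varrho$.
\end{itemize}
Consequently, with $C$ independent of $R$,
\begin{equation}\label{step1}
\mathsf I\le C_R\mathsf N+CR^{-1/2}\varrho .
\end{equation}

{\it Step 2. The density.} Let $G_3=G_1+G_2-F\cdot\nabla_pu$ and $\tau_0=\min\{t,R/|k|\}$. Integrate the Fourier transform of (\ref{equ}) along $\tau\mapsto(t-\tau,k,k\tau)$. Since $\beta M_0p=-\nabla_pf_0$,
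\begin{equation}\label{volt}
\hat\rho_u(t,k)+2g'\int_0^{\tau_0}|k|^2\tau\hat f_0(k\tau)\hat\rho_u(t-\tau,k)\,d\tau
=\hat u(t-\tau_0,k,k\tau_0)+\int_0^{\tau_0}\hat G_3(t-\tau,k,k\tau)\,d\tau .
\end{equation}
The Laplace symbol of the left hand side at the point $|k|\gamma$ is $1+2g'\mathcal P_R(\gamma)$, where
\[
\mathcal P_R(\gamma)=\int_0^R\tau\hat f_0(\tau e_k)e^{-\gamma\tau}d\tau,\qquad
\mathcal P_\infty(\gamma)=\beta\int\frac{M_0\,(p\cdot e_k)^2}{\gamma^2+(p\cdot e_k)^2}\,dp\quad({\rm Re}\,\gamma>0).
\]
The function $\mathcal P_\infty$ is independent of $k$, continuous on ${\rm Re}\,\gamma\ge0$, and tends to zero at infinity. It is positive for real $\gamma$. For non-real $\gamma$ its imaginary part is non-zero, by inspection if ${\rm Re}\,\gamma>0$, and by Plemelj's formula if ${\rm Re}\,\gamma=0$. Hence $|1+2g'\mathcal P_\infty|\ge2c>0$, which is the Penrose condition. For large $R$ it follows that $|1+2g'\mathcal P_R|\ge c$. By the Paley-Wiener and Plancherel theorems, the Volterra operator in (\ref{volt}) has an inverse of norm at most $1/c$ on $L^2(0,T)$.

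It remains to bound the right hand side of (\ref{volt}) in $L^2_t$, with weight $|k|^{1/2}$. Since $\hat u$ is the convolution of $\hat{\tilde u}$ with a Gaussian,
\[
|\hat u(t,k,\zeta_0)|^2\le C\int\jb{\zeta-\zeta_0}^{-3}|\hat{\tilde u}(t,k,\zeta)|^2d\zeta .
\]
So the first term contributes at most $C\mathsf I$ for $t\ge R/|k|$, and $CR^{1/2}|u(0)|_0$ for $t<R/|k|$. The square of the contribution of the second term is at most
\[
R^2\int_0^T\sum_{k\neq0}|k|^{-1}\sup_{|\zeta|\le R}|\hat G_3(t,k,\zeta)|^2dt\le C_R\mathsf N^2,
\]
because $\nabla_p$ only costs a factor $R$ there, and $L^2_\omega\subset L^1$. Thus $\varrho\le C\mathsf I+C_R\mathsf N$, with $C$ independent of $R$. Fix $R$ large and use (\ref{step1}) to get $\mathsf I\le C\mathsf N$. This proves the lemma for frozen $M$.

{\it Step 3. Localization.} Take a smooth partition of unity on $\T$, with supports in balls of radius $\delta$. Let $\phi$ be one of its members, $x_0$ the centre of its ball, and $\tilde\phi$ a cut-off equal to one on that ball, supported in the double ball, with $|\nabla\tilde\phi|\le C/\delta$. Then $\phi u$ solves the frozen equation with the sources
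\[
\phi G_1+(p\cdot\nabla\phi)(u+2g'\beta M\rho_u),\qquad
\phi G_2-2g'\beta\tilde\phi\,(M-M_0)\,p\cdot\nabla(\phi\rho_u).
\]
By (\ref{prod}), the norm in $X'$ of the last term is at most $C\delta\|\phi\rho_u\|_{H^{1/2}}\le C\delta\|\phi u\|_X$. It is absorbed when $\delta$ is small. Summing over the partition ends the proof.\cqfd

Write $L(h/\beta M)=\nu h-Kh$. By Lemma \ref{mono}, $|\partial^\alpha\nu|\le C_\alpha\jb p$, and $L1=-\partial_w\cC(f_*,\xi_*)$ has finite norms $|\cdot|_j$ for all $j$.

\begin{lemma}\label{compact}
For any $\eta>0$,
\[
|Kh|_j+\|\rho_h\|_{H^j}+\|\rho_{\nu h}\|_{H^j}\le\eta\Big(|h|_j+\sum_{|\alpha|=j}\|\partial_x^\alpha h\|_X\Big)+C_\eta|h|_0 .
\]
\end{lemma}
\pf{Proof.} By Lemma \ref{mono}, the derivatives to be estimated are sums of terms $K'(x)\partial^\alpha h$ with $|\alpha|\le j$, where $K'(x)$ is a norm continuous family of compact operators or of functionals on $L^2_\omega$. For any $\eta>0$ there are finitely many $\phi_i\in C_c^\infty(\R^3)$ such that
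\[
\|K'(x)u\|\le\eta\|u\|_{L^2_\omega}+\sum_i\Big|\int u\phi_i\,dp\Big|,\qquad x\in\T .
\]
If $|\alpha|<j$, or if $\partial^\alpha$ contains a derivative in $p$, then $\|\int\partial^\alpha h\,\phi_i\,dp\|_{L^2}\le C|h|_{j-1}$, and (\ref{lower}) applies. In the remaining case, interpolate $\int h\phi_i\,dp$ between $L^2$ and $H^{j+1/2}$.\cqfd

\begin{proposition}\label{linear}
Assume (H1), and let $s-2\le j\le s$. There is $\delta_0>0$ such that, if $\|W\|_{L^\infty_tH^s}+\|W\|_{L^2_tH^{s+1/2}}\le\delta_0$, the problem
\begin{equation}\label{linpb}
\partial_ty=\cA y+(\nabla W\cdot\nabla_ph,0)+(G,H),\qquad y(0)=y_0\in\cH^j,\quad(G,H)\in Z^j,
\end{equation}
has a unique solution in $Y^j$. It satisfies
\begin{align}
&\|y\|_{Y^j}\le C\big(\|y_0\|_j+\|(G,H)\|_{Z^j}+\|y\|_{L^2_t\cH^0}\big),\label{L1}\\
&\|y\|_{Y^j}\le C_T\big(\|y_0\|_j+\|(G,H)\|_{Z^j}\big),\label{L2}\\
&\|y(T)\|_j\le C\big(T^{-1/2}\|y_0\|_j+\|(G,H)\|_{Z^j}+\|y\|_{L^2_t\cH^0}\big)\quad\text{if }T\ge1.\label{L3}
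\end{align}
\end{proposition}
\pf{Proof.} Solutions in $Y^j$ are continuous in $\cH^{j-1}$, and weakly continuous in $\cH^j$. Since $U_y-\Phi_c$ does not depend on $h$, (\ref{linpb}) is the case $g'=g$ of
\begin{align}
&\partial_th+\cT h-\nabla W\cdot\nabla_ph+\nu h+2g'\beta Mp\cdot\nabla\rho_h=Kh+\mathcal Jz+G,\label{lh}\\
&\partial_tz-\mathsf A\Delta z=\mathcal J'z+(\rho_{\nu h-Kh},-2g\rho_h)+H,\qquad
\mathsf A=\begin{pmatrix}\kappa/4n_*&-n_*\\1/4n_*&0\end{pmatrix}.\label{lz}
\end{align}
Here $|\mathcal Jz|_j\le C\|z\|_{H^{j+2}}$, and $\mathcal J'$ is a first order differential operator with smooth coefficients. We prove (\ref{L1}) uniformly in $g'\in[0,g]$. Let $\mathsf Y=\|y\|_{Y^j}$, let $\mathsf S$ be the bracket in (\ref{L1}), and let $\mathsf R$ denote a quantity of the form $(\eta+C\delta_0)\mathsf Y+C_\eta\mathsf S$, with $\eta>0$ arbitrary.

{\it The condensate.} By (\ref{kerL}) the matrix $\mathsf A(x)$ has positive trace and determinant. So there is a smooth symmetric positive matrix $\mathsf P(x)$ with $\mathsf{PA}+\mathsf A^{\rm t}\mathsf P={\rm Id}$. The energy $\sum_{|\alpha|\le j+1}\int\mathsf P\partial^\alpha z\cdot\partial^\alpha z\,dx$, interpolation and Lemma \ref{compact} give
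\begin{equation}\label{zest}
\|z\|_{L^\infty_tH^{j+1}}+\|z\|_{L^2_tH^{j+2}}\le C\big(\mathsf S+\|(\rho_{\nu h-Kh},\rho_h)\|_{L^2_tH^j}\big)\le\mathsf R .
\end{equation}

{\it The cloud.} By (H1) choose $\varkappa>0$ with $\sup|\nabla^2U_*|\le\varkappa^2$ and $s\varkappa<\inf\nu$. Let $u$ run through the components of the tensor $(\nabla_x,\varkappa\nabla_p)^{\otimes j}h$. Then
\begin{equation}\label{top}
\partial_tu+\cT u-\nabla W\cdot\nabla_pu+\nu u+\Gamma_u+2g'\beta Mp\cdot\nabla\rho_u=G_1+G_2,
\end{equation}
where $\Gamma_u$ is the part of order $j$ of the commutator with $\cT$. In the variables $(x,p/\varkappa)$ the Jacobian matrix of the vector field $\cT$ has norm at most $\varkappa$. Hence $|\sum u\Gamma_u|\le j\varkappa\sum u^2$ pointwise. If $u$ contains a derivative in $p$, then $\rho_u=0$ and $G_2=0$, and the derivative of $Mp\cdot\nabla\rho_h$, which is bounded by $C\|\rho_h\|_{H^j}$, is put in $G_1$. In all cases (\ref{lower}), (\ref{comm}), (\ref{zest}) and Lemma \ref{compact} give
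\[
\|G_1\|_{L^2_-}+\|G_2\|_{L^2_tX'}+\|\rho_u\|_{L^2_{t,x}}\le\mathsf R .
\]
Multiply (\ref{top}) by $u/\beta M+2g'\rho_u$ and integrate. The singular terms cancel, because $\int Mp\,dp=0$ and
\[
\iint\frac{u\,\cT u}M\,dxdp=0,\qquad\iint(\rho_u\cT u+u\,p\cdot\nabla\rho_u)\,dxdp=0 .
\]
The term with $W$ is at most $C\delta_0|u|_{0,+}^2$, and $|\iint\rho_u(\nu u+\Gamma_u)|\le C\|\rho_u\|_{L^2}|h|_j$. The function $1/(\omega^2M)$ is bounded with all its derivatives, so the term with $G_2$ is at most $C\|G_2\|_{X'}\|u\|_X$. Sum over $u$, and use $\nu-j\varkappa\ge c\jb p$ and (\ref{hardy}). This gives
\[
\mathsf E^2:=\sup_t|h|_j^2+\int_0^T|h|_{j,+}^2dt\le C(\mathsf S^2+\mathsf R\mathsf Y).
\]
For the derivatives in $x$ alone, apply Lemma \ref{smooth} to (\ref{top}), with $F=-\nabla(U_*+W)$ and with $\nu u+\Gamma_u$ moved to $G_1$. By (\ref{hardy}), $\|\nabla_p(\omega u)\|_{H^{-1}_xL^2_p}\le C|h|_j$. So $\|u\|_{L^2_tX}\le C(\mathsf E+\mathsf R)$. Altogether $\mathsf Y\le C(\mathsf S+\mathsf R+\sqrt{\mathsf R\mathsf Y})$, which is (\ref{L1}) when $\eta$ and $\delta_0$ are small.

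Gronwall's lemma gives (\ref{L2}) and uniqueness. To get (\ref{L3}), apply (\ref{L1}) on $[t,T]$, square, average over $t\in[0,T]$, and bound $\int_0^T\|y\|_j^2dt$ by (\ref{L1}).

{\it Existence.} First let $g'=0$, and let $W$, $y_0$, $G$, $H$ be smooth, with $h_0$ and $G$ compactly supported in $p$. Then (\ref{lh}) is a damped transport equation and (\ref{lz}) a parabolic system. They are coupled by the bounded map $h\mapsto Kh+\mathcal Jz$ on $L^2_t(|\cdot|_{j+1})$. Solving them alternately converges on time intervals of a fixed length, and gives a solution in $L^\infty_t\cH^{j+1}\subset Y^j$. Approximation, (\ref{L2}) and weak limits remove the smoothness assumptions. Finally, by (\ref{Uy}) and (\ref{forc}), $y\mapsto(\nabla\rho_h\cdot\nabla_pf_*,0)$ is bounded from $Y^j$ to $Z^j$. Since (\ref{L2}) is uniform in $g'$, the method of continuity leads from $g'=0$ to $g'=g$.\cqfd

Taking $W$, $G$ and $H$ equal to zero defines a semigroup $e^{t\cA}$ on $\cH^{s-2}$. It is strongly continuous, since $\cH^{s-1}$ is dense.

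\section{Proof of the main results.}
Assume (H1) and (H2). We first solve the non-linear problem on a long but fixed time interval.

\begin{proposition}\label{local}
Let $T\ge1$ and $\eta>0$. There is $\delta>0$ such that any $y_0$ with $\|y_0\|_s\le\delta$ gives a solution $y\in Y^s$ of (\ref{full}) on $[0,T]$, with $f\ge0$ if this holds initially. Let $\tilde y$ be a second such solution, and $d=y-\tilde y$. For $j=s-1$, and for $j=s$ when $\tilde y=0$,
\begin{align}
&\|d\|_{Y^j}\le C_T\|d(0)\|_j,\label{N1}\\
&\sup_{t\le T}\|d(t)-e^{t\cA}d(0)\|_{s-2}\le\eta\|d(0)\|_j,\label{N2}\\
&\|d(T)\|_j\le C_1T^{-1/2}\|d(0)\|_j+C_T\|d(0)\|_{s-2}.\label{N3}
\end{align}
The constant $C_T$ does not depend on $\eta$, and $C_1$ depends on neither $\eta$ nor $T$.
\end{proposition}
\pf{Proof.} Given $\bar y$, solve (\ref{linpb}) with $W=U_{\bar y}$ and the source $(G(\bar y),H(\bar y))$. By (\ref{Uy}), (\ref{L2}) and Lemma \ref{rest}, for small $\delta$ this maps the ball $\|\bar y\|_{Y^s}\le2C_T\|y_0\|_s$ into itself. The difference $y_1-y_2$ of two images solves (\ref{linpb}) with $W=U_{\bar y_1}$ and the source
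\begin{equation}\label{source}
(G,H)(\bar y_1)-(G,H)(\bar y_2)+(\nabla U_{\bar y_1-\bar y_2}\cdot\nabla_ph_2,0).
\end{equation}
By Lemma \ref{rest} and (\ref{forc}), its norm in $Z^{s-1}$ is $o(1)\|\bar y_1-\bar y_2\|_{Y^{s-1}}$, where $o(1)\to0$ when $\delta\to0$ with $T$ fixed. The ball is closed in $Y^{s-1}$, so the contraction principle gives a solution. The same estimate on short time intervals gives the uniqueness stated after Theorem \ref{main}.

For two solutions, (\ref{source}) has norm $o(1)\|d\|_{Y^j}$ in $Z^j$ in both cases of the statement. So (\ref{L2}) gives (\ref{N1}). Next, $d-e^{t\cA}d(0)$ solves (\ref{linpb}) with $W=0$, zero initial value, and the additional source $(\nabla U_y\cdot\nabla_p(h-\tilde h),0)$. By (\ref{forc}) this source is $o(1)\|d\|_{Y^j}$ in $Z^{s-2}$, and (\ref{N2}) follows. In particular
\[
\|d\|_{L^2_t\cH^0}\le C_T\|d(0)\|_{s-2}+o(1)\|d(0)\|_j .
\]
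Then (\ref{L3}) gives (\ref{N3}).

For the sign, let $f=f_+-f_-$. By Lemma \ref{mono}, $|\nu_f-\nu|\le o(1)\jb p$ and $|\cG(f)-\cG(f_+)|_0\le C|f_-|_0$. Moreover $\cG(f_+)\ge0$. Multiplying (\ref{kin}) by $-f_-/M$, and absorbing the term with $\nabla U_y$ by $\nu_f$, gives $\frac d{dt}\iint f_-^2/M\le C\iint f_-^2/M$. Hence $f_-$ remains zero.\cqfd

Apply Lemma \ref{cons} and (\ref{N2}) to the initial value $\delta y_0$, and let $\delta\to0$. This shows that $\cI'e^{t\cA}=\cI'$. So $\cH_c=\{y\in\cH^{s-2};\ \cI'y=0\}$ is invariant under the semigroup.

We shall use the following result \cite[Proposition V.3.5 and Theorem V.3.7]{EN}. A strongly continuous semigroup is called quasi-compact if, at some time, its distance to the compact operators is less than one. Its generator then has only finitely many spectral values in ${\rm Re}\,\lambda\ge0$, all of them eigenvalues of finite algebraic multiplicity. On the complementary spectral subspace the semigroup decays exponentially.

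\begin{lemma}\label{spec}
The semigroup $e^{t\cA}$ is quasi-compact on $\cH^{s-2}$ and on $\cH_c$. In case (i) of Theorem \ref{main} it decays exponentially on $\cH_c$. In case (ii), $\cA$ has an eigenvalue with positive real part.
\end{lemma}
\pf{Proof.} By the Arzel\`a-Ascoli theorem, $y\mapsto e^{t\cA}y$ is compact from $\cH^{s-2}$ to $L^2(0,T;\cH^0)$. Its norm is therefore arbitrarily small on a suitable closed subspace of finite codimension. By (\ref{L3}), for large $T$ the operator $e^{T\cA}$ is within $1/2$ of an operator of finite rank. The same argument applies on $\cH_c$.

Suppose that $\cD(y)=0$. By (\ref{kerL}) there are functions $a,b,c$ of $x$ such that
\begin{equation}\label{abc}
\Phi=a+b\cdot p+c\varepsilon_*,\qquad\Phi_c=a+b\cdot v_* .
\end{equation}
Then $\cA y=-(\beta M\cT\Phi,\nabla\cdot J,\Phi_c)$, and
\begin{equation}\label{TPhi}
\cT\Phi=\varepsilon_*\,p\cdot\nabla c+p\cdot(p\cdot\nabla)b+p\cdot\nabla a-b\cdot\nabla U_* .
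\end{equation}
We use repeatedly that a periodic function with constant gradient is constant, as is a periodic vector field with constant symmetric gradient.

{\it Step 1. If $\cA y=\lambda y$, $\lambda\neq0$ and $\cD(y)=0$, then $y=0$.} Here $y$ may be complex, and $\cE$, $\cD$ are extended as Hermitian forms. The first equation is $\lambda(\Phi-U_y)+\cT\Phi=0$. Compare the powers of $p$. Degree three shows that $c$ is constant. Degree two shows that $c=0$ and $b$ is constant. Degree one shows that $b=0$ and $a$ is constant. Then $\Phi=U_y=\Phi_c=a$. So $h=0$, $\theta=0$ and $r$ is constant. Since $\lambda r=-\nabla\cdot J$ has mean zero, $r=0$.

{\it Step 2. The generalized kernel.} Let $\cN$ be the set of real $y\in\cH_c$ that satisfy (\ref{abc}) and $\nabla\cdot J=b\cdot\nabla n_*$, with constant $a$, $c$ and $b\in\cB$. By (\ref{polar}) and (\ref{Iprime}),
\begin{equation}\label{null}
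\cE(y,\tilde y)=0,\qquad y\in\cN,\quad\tilde y\in\cH_c .
\end{equation}
We claim that $y\in\cH_c$ and $y^0:=\cA y\in\cN$ imply $y\in\cN$. By induction, $\cN$ then contains the real generalized kernel of $\cA$ in $\cH_c$.

By (\ref{diss}) and (\ref{null}), $\cD(y)=0$, so (\ref{abc}) holds. Let $a^0,b^0,c^0$ be the constants of $y^0$. The first component of $\cA y=y^0$ reads
\[
\cT\Phi=U_{y^0}-a^0-b^0\cdot p-c^0\varepsilon_* .
\]
Comparing powers as before, $a,b,c$ are constant, $c^0=0$, $b^0=0$, and $U_{y^0}=a^0-b\cdot\nabla U_*$. Since $\cI'y^0=0$, the mean of $U_{y^0}$ is zero. So $a^0=0$, and hence $\Phi_c(y^0)=0$.

Let $y_b=(b\cdot\nabla_xf_*,\,b\cdot\nabla n_*,\,b\cdot v_*)$ be the infinitesimal translation of the equilibrium, and let $\varphi=b\cdot\nabla V/2g$. We have found $h^0=-b\cdot\nabla_xf_*$, $\theta^0=-b\cdot v_*$ and $U_{y^0}=-b\cdot\nabla U_*$. This means that
\[
y^0=-y_b-(0,\varphi,0).
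\]
Differentiating $\varepsilon_c=\mu$ in the direction $b$ gives $\Phi_c(y_b)=-2g\varphi$. Therefore $0=\Phi_c(y^0)=g\varphi-\cQ\varphi$, and $\varphi=0$ by (H2). So $b\in\cB$ and $\nabla\cdot J=-r^0=b\cdot\nabla n_*$, which proves the claim.

{\it Step 3. Conclusion.} By (\ref{diss}), an eigenvector satisfies ${\rm Re}\,\lambda\,\cE(y)=-\cD(y)$. In case (i), an eigenvector in $\cH_c$ with ${\rm Re}\,\lambda\ge0$ has $\cD(y)=0$. Step 1 gives $\lambda=0$, and Step 2 gives $\cE(y)=0$, which is impossible. So the semigroup decays exponentially on $\cH_c$.

In case (ii), by density there is $y\in\cH_c$ with $\cE(y)<0$. Suppose that no eigenvalue has positive real part. By Step 1, zero is the only possible eigenvalue on the imaginary axis. By Step 2, $e^{t\cA}y$ is the sum of an element of $\cN$ and a term tending to zero. Then $\cE(e^{t\cA}y)\to0$ by (\ref{null}). This contradicts $\cE(e^{t\cA}y)\le\cE(y)<0$.\cqfd

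\begin{lemma}\label{steady}
In case (i), for any small $y_0\in\cH^s$ there is a steady solution $y_\infty\in\cH^{s+1}$ of (\ref{full}) of the form (\ref{finf}), with $\cI(y_\infty)=\cI(y_0)$ and $\|y_\infty\|_{s+1}\le C\|y_0\|_s$.
\end{lemma}
\pf{Proof.} For $b\in\cB$, the translation $y_b$ satisfies $\Phi=\Phi_c=\nabla\cdot J=0$ and $\cI'y_b=0$. So $\cE(y_b)=0$ and $y_b=0$. Thus $f_*$, $n_*$ and $v_*$ are invariant under the translations in $\cB$, and we work with invariant functions.

Take as unknowns $(r,\theta,\rho)\in H^{s+3}\times H^{s+3}\times H^{s+1}$ and $(\beta',\mu',v_n)\in\R^2\times\cB$. Define $U$ and $\varepsilon_c$ by (\ref{energies}) with $\rho$ in place of $\rho_f$, and define $f$ by (\ref{finf}). Consider the equations
\begin{equation}\label{stat}
\varepsilon_c-v_n\cdot v=\mu',\qquad\nabla\cdot(nv)=0,\qquad\rho-\int f\,dp=0
\end{equation}
in $H^{s+1}$, the second one having mean zero, together with $\cI=\cI(y_0)$. At the equilibrium, the differential of this system is a compact perturbation of the isomorphism that acts on the variations of the three functions by
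\[
(r,\theta,\rho)\mapsto\big((\cQ+g)r+2g\rho,\ \nabla\cdot(n_*\nabla\theta),\ (1+2g\chi)\rho\big),
\]
and as the identity on $\R^2\times\cB$. It is therefore Fredholm of index zero. An element of its kernel defines $y\in\cH_c$ with $\nabla\cdot J=0$ and (\ref{abc}), where $a$, $b$, $-\beta c$ are the variations of $\mu'$, $v_n$, $\beta'$. So $y\in\cN$. Then $y=0$ by (\ref{null}), and $a$, $b$, $c$ vanish. The inverse function theorem gives a solution and the estimate.

By (\ref{stat}), $\log(1+1/f)=\beta'(\varepsilon-\varepsilon_c-v_n\cdot(p-v))$, which is an invariant of both kinds of collisions. So $\cC=0$. The left hand side of (\ref{kin}) vanishes since $v_n\cdot\nabla U=0$, and $\varepsilon_c$ is constant since $\nabla(v_n\cdot v)=(v_n\cdot\nabla)v=0$. Hence the state is steady.\cqfd

\pf{Proof of Theorem \ref{main} (i).} By Lemma \ref{spec}, fix $T\ge1$ such that $C_1T^{-1/2}\le1/4$ and the norm of $e^{T\cA}$ on $\cH_c$ is at most $1/8$. Take $\eta=1/(16C_T)$ and the corresponding $\delta$ in Proposition \ref{local}. Let $d=y-y_\infty$, and suppose that $\|y_\infty\|_s\le\delta$, and that $\|y(t)\|_s\le\delta$ at some time $t$.

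The map $\cI$ is smooth near zero in $\cH^{s-2}$, and $\cI(y(t))=\cI(y_\infty)$. So the distance from $d(t)$ to $\cH_c$ is at most $C\delta\|d(t)\|_{s-2}$. Decreasing $\delta$ if necessary, (\ref{N2}) and (\ref{N3}) give
\begin{align*}
&\|d(t+T)\|_{s-2}\le\tfrac14\|d(t)\|_{s-2}+\eta\|d(t)\|_{s-1},\\
&\|d(t+T)\|_{s-1}\le\tfrac14\|d(t)\|_{s-1}+C_T\|d(t)\|_{s-2},\\
&\|y(t+T)\|_s\le\tfrac14\|y(t)\|_s+C_T\big(\|d(t)\|_{s-2}+\|y_\infty\|_{s-2}\big).
\end{align*}
By the first two inequalities, $\|d\|_{s-1}+4C_T\|d\|_{s-2}$ is at least halved at each step. As long as the iteration continues, $\|d(iT)\|_{s-1}\le C2^{-i}\|y_0\|_s$. The third inequality then gives $\|y(iT)\|_s\le C\|y_0\|_s$, with $C$ independent of $i$. If $C\|y_0\|_s\le\delta$, the iteration continues for ever. The intermediate times are covered by (\ref{N1}), and (\ref{decay}) follows.\cqfd

\pf{Proof of Theorem \ref{main} (ii).} In this proof $\|\cdot\|=\|\cdot\|_{s-2}$. Let $\Pi\ne0$ be the real, finite rank spectral projection on the eigenvalues with positive real part, and let $4\gamma$ be the smallest of these real parts. On $\ker\Pi$ the semigroup grows at most polynomially. Fix $T$ so large that $C_1T^{-1/2}\le1/2$ and
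\[
\|e^{T\cA}\Pi y\|\ge e^{3\gamma T}\|\Pi y\|,\qquad\|e^{T\cA}(1-\Pi)y\|\le e^{\gamma T}\|(1-\Pi)y\| .
\]
By density there is a smooth $y_1$, with $h_1$ compactly supported in $p$, such that $\|(1-\Pi)y_1\|<\|\Pi y_1\|$. Then $f_*+\delta h_1\ge0$ for small $\delta$. Choose $A\ge4C_T$ so that $y_1$ belongs to the cone
\[
\mathcal K=\{y\in\cH^s;\ \|(1-\Pi)y\|\le\|\Pi y\|,\ \ \|y\|_s\le A\|\Pi y\|\}.
\]
Take $\eta$ small, and let $\delta_1$ be the corresponding radius in Proposition \ref{local}. If $y(t)\in\mathcal K$ and $\|y(t)\|_s\le\delta_1$, then by (\ref{N2}) and (\ref{N3}),
\begin{align*}
&\|\Pi y(t+T)\|\ge(e^{3\gamma T}-CA\eta)\|\Pi y(t)\|\ge e^{2\gamma T}\|\Pi y(t)\|,\\
&\|(1-\Pi)y(t+T)\|\le(e^{\gamma T}+CA\eta)\|\Pi y(t)\|\le e^{2\gamma T}\|\Pi y(t)\|,\\
&\|y(t+T)\|_s\le(\tfrac12A+2C_T)\|\Pi y(t)\|\le A\|\Pi y(t)\| .
\end{align*}
So $y(t+T)\in\mathcal K$. Starting from $\delta y_1$, there is thus a first multiple $t_\delta\le C|\log\delta|$ of $T$ with $\|y(t_\delta)\|_s>\delta_1$, and $y(t_\delta)\in\mathcal K$. On $\mathcal K$ one has $\|y\|_s\le C\|y\|_{s-2}$, hence $\|y\|_s\le C\|y\|_0$ by interpolation. Therefore $\|y(t_\delta)\|_0\ge\delta_1/C$.\cqfd

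\pf{Proof of Theorem \ref{landau}.} Hypotheses (H1) and (H2) hold, and $\cB=\R^3$. The form $\cE$ is a sum over the Fourier modes in $x$, and the condition $\cI'y=0$ only involves the mode $k=0$.

Let $k\neq0$. The form is positive definite on $\{r=0\}$. For given $\rho=\rho_h$, the minimum of $\int|h|^2/\beta M\,dp$ is $|\rho|^2/\chi$. What remains is
\[
\Big(\frac1\chi+2g\Big)|\rho|^2+4g\,{\rm Re}(\bar r\rho)+\Big(g+\frac{|k|^2}{4n}\Big)|r|^2+n|k|^2|\theta|^2+2\,{\rm Re}(i\,k\cdot v\,\bar r\theta).
\]
Its minimum over $\rho$ and $\theta$ is
\begin{equation}\label{mink}
\frac{|r|^2}n\Big(c_T^2+\frac{|k|^2}4-\frac{(k\cdot v)^2}{|k|^2}\Big).
\end{equation}
For $k=0$ the constraints are $r=-\rho$, $\int(p-v)h\,dp=0$ and $\int\varepsilon_*h\,dp=0$. The form equals $\int h^2/\beta M\,dp-g\rho^2$, and its minimum for given $\rho$ is $(\chi_0^{-1}-g)\rho^2$. Theorem \ref{main} now gives the first part.

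The quantity $\chi$ increases with $|v|$. So $c_T^2-|v|^2$ is strictly decreasing in $|v|$. It is positive at $v=0$ and negative at $|v|^2=gn$, which defines $v_{cr}$. If $|v|\le v_{cr}$, then $c_T^2\ge|v|^2$ and $c_T^2>0$. Hence $g\chi_0\le g\chi<1/2$, and (\ref{crit}) holds for every $\ell$. If $|v|>v_{cr}$, choose $k_0\in\Z^3$ with $(k_0\cdot v)^2>c_T^2|k_0|^2$. Then (\ref{crit}) is strictly reversed at $k=2\pi k_0/\ell$ when $\ell$ is large.\cqfd

\pf{Proof of Corollary \ref{obst}.} For $V=0$, the bracket in (\ref{mink}) is at least $|k|^2/4$. For $k=0$, the minimum without constraints is $c_T^2r^2/n$, with $c_T^2>0$. Completing the squares gives $\cE(y)\ge c\|y\|_0^2$ on the whole of $\cH^0$.

Consider (\ref{stat}) for $(r,\theta,\rho)\in H^6\times H^6\times H^4$, with $\beta'=\beta$, $\mu'=\mu$, $v_n=0$, and with $V\in H^4$ as a parameter. As in Lemma \ref{steady}, the differential at $V=0$ is Fredholm of index zero, and $\cE$ vanishes on its kernel. So it is invertible. The implicit function theorem gives an equilibrium for small $V$. It is smooth by elliptic regularity, since the last equation in (\ref{stat}) determines $\rho$ as a smooth function of $V+2gn$. By continuity its form $\cE$ is positive, and (H1) holds because $H^4\subset C^2$. Hypothesis (H2) holds because $V$ vanishes on an open set. So Theorem \ref{main} (i) applies.

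Every line through the support of $V$ meets a point where $V=0$. Hence $\cB=\{0\}$ and $v_n=0$. Finally, $\int n_\infty v_\infty\,dx$ is close to $\ell^3nv\neq0$.\cqfd

\renewcommand{\refname}{Bibliography}
\begin{thebibliography}{99}
\bibitem{Al} Allemand, T.: Derivation of a two-fluids model for a Bose gas from a quantum kinetic system, Kin. Rel. Models 2, 379-402 (2009)
\bibitem{AGT} Alonso, R., Gamba, I.M., Tran, M.-B.: The Cauchy problem and BEC stability for the quantum Boltzmann-Condensation system for bosons at very low temperature, arXiv:1609.07467
\bibitem{AM} Andreev, A.F., Melnikovsky, L.A.: Thermodynamic inequalities in a superfluid, JETP Lett. 78, 574-577 (2003)
\bibitem{AN1} Arkeryd, L., Nouri, A.: Bose condensates in interaction with excitations - a kinetic model, Comm. Math. Phys. 310, 765-788 (2012)
\bibitem{AN} Arkeryd, L., Nouri, A.: Bose condensates in interaction with excitations - a two-component space-dependent model close to equilibrium, arXiv:1307.3012
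\bibitem{AL} Ars\'enio, D., Lerner, N.: An energy method for averaging lemmas, arXiv:2006.16058
\bibitem{BN} Bardos, C., Nouri, A.: A Vlasov equation with Dirac potential used in fusion plasmas, J. Math. Phys. 53, 115621 (2012)
\bibitem{CE} Cort\'es, E., Escobedo, M.: On a system of equations for the normal fluid-condensate interaction in a Bose gas, arXiv:1803.09964
\bibitem{EN} Engel, K.-J., Nagel, R.: One-parameter semigroups for linear evolution equations, Springer, New York (2000)
\bibitem{GSM} Gout\'eraux, B., Sottovia, F., Mefford, E.: Critical superflows and thermodynamic instabilities in superfluids, arXiv:2212.10410
\bibitem{GNZ} Griffin, A., Nikuni, T., Zaremba, E.: Bose-condensed gases at finite temperatures, Cambridge University Press, Cambridge (2009)
\bibitem{Gu} Guo, Y.: The Vlasov-Poisson-Boltzmann system near Maxwellians, Comm. Pure Appl. Math. 55, 1104-1135 (2002)
\bibitem{GS} Guo, Y., Strauss, W.: Instability of periodic BGK equilibria, Comm. Pure Appl. Math. 48, 861-894 (1995)
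\bibitem{HR} Han-Kwan, D., Rousset, F.: Quasineutral limit for Vlasov-Poisson with Penrose stable data, Ann. Sci. \'Ec. Norm. Sup\'er. 49, 1445-1495 (2016)
\bibitem{JLT} Jabin, P.-E., Lin, H.-Y., Tadmor, E.: Commutator method for averaging lemmas, arXiv:2003.05047
\bibitem{KD} Kirkpatrick, T.R., Dorfman, J.R.: Transport in a dilute but condensed nonideal Bose gas: kinetic equations, J. Low Temp. Phys. 58, 301-331 (1985)
\bibitem{La} Landau, L.D.: The theory of superfluidity of helium II, J. Phys. USSR 5, 71-90 (1941)
\bibitem{NG} Navez, P., Graham, R.: Subsonic critical velocity at finite temperature, arXiv:cond-mat/0510134
\bibitem{OW} Ouyang, Z., Wu, L.: On the quantum Boltzmann equation near Maxwellian and vacuum, arXiv:2102.00657
\bibitem{Pi} Pitaevskii, L.P.: Phenomenological theory of superfluidity near the $\lambda$ point, Sov. Phys. JETP 8, 282-287 (1959)
\bibitem{ST1} Soffer, A., Tran, M.-B.: On the dynamics of finite temperature trapped Bose gases, arXiv:1609.07686
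\bibitem{ST2} Soffer, A., Tran, M.-B.: On coupling kinetic and Schr\"odinger equations, arXiv:1610.04496
\bibitem{ZNG} Zaremba, E., Nikuni, T., Griffin, A.: Dynamics of trapped Bose gases at finite temperatures, J. Low Temp. Phys. 116, 277-345 (1999)
\end{thebibliography}
\end{document}
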